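\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}\newcommand{\cT}{\mathcal T}
\newcommand{\ve}{\mathbf e}\newcommand{\vf}{\mathbf f}\newcommand{\vh}{\mathbf h}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=1pt,topsep=2pt}
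\setlist[itemize]{itemsep=1pt,topsep=2pt}

\begin{document}
\title[Undecidability of attaining the Shannon capacity]{Disjunctions of Graphs and the Undecidability of Attaining the Shannon Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C69, 05C76, 94A24, 03D35}
\keywords{Shannon capacity, zero-error code, block length, Lov\'asz bound, Haemers bound, counter machine, undecidability}

\begin{abstract}
The Shannon capacity of a graph $G$ is $\Theta(G)=\sup_k\alpha(G^k)^{1/k}$, and it is attained at length $k$ if $\alpha(G^k)=\Theta(G)^k$. We prove that no algorithm decides whether a finite graph attains its capacity at some positive length, even when the capacity is an integer supplied with the graph. The least attaining length has no computable bound in terms of the number of vertices. Both statements follow from a realization theorem. From generators of a submonoid $\Sigma$ of $\mathbb Z_{\ge0}$ and a two-counter machine with running time $T\le\infty$, we construct a connected graph of known integer capacity whose attaining lengths are exactly $\Sigma\cup\{k:k\ge T+3\}$. For a fixed $\Sigma$, and with an integer capacity given, it is therefore decidable whether the attaining lengths form $\Sigma$ if and only if $\Sigma$ is cofinite. The proof adapts the method by which Qu and Lee prescribe which multiples of a lattice point decompose in a disjunction of simplices. A join of graphs replaces the disjunction, and a pair of reciprocal Lov\'asz and Haemers bounds replaces the exposing form.
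\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\par\medskip\noindent\emph{Zero-error codes and their lengths.}
A noisy channel is described, for the purposes of zero-error communication, by a finite simple graph $G$. Its vertices are the letters, and its edges join letters that may be confused. We write $v\perp v'$ if $v$ and $v'$ are distinct and nonadjacent. In the \emph{strong power} $G^k$, two words satisfy $x\perp x'$ when $x_t\perp x'_t$ in some position $t$. A zero-error code of length $k$ is an independent set of $G^k$, and the \emph{Shannon capacity}~\cite{Sh} is
\[
 \Theta(G):=\sup_{k\ge1}\alpha(G^k)^{1/k}=\lim_{k\to\infty}\alpha(G^k)^{1/k}.
\]
The supremum need not be a maximum. We record the lengths of the codes that reach it in the \emph{attainment set}
\[
 \cL(G):=\{0\}\cup\{k\ge1:\alpha(G^k)=\Theta(G)^k\},
\]
and say that $G$ \emph{attains} its capacity if $\cL(G)\ne\{0\}$. Concatenation of codes makes $\cL(G)$ a submonoid of $\N:=\Z_{\ge0}$.

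\par\medskip\noindent\emph{The attainment problem.}
Perfect graphs attain their capacity at length one, and the pentagon attains it at length two~\cite{Lo}. The pentagon with an added isolated vertex never does. The problem of telling which graphs attain their capacity goes back at least to Guo and Watanabe~\cite{GW}, who gave a sufficient condition for failure; Lavi and Sason~\cite[Section~5]{LS} added two more. Alon and Lubetzky~\cite{AL} studied how many powers of $G$ must be inspected to come close to $\Theta(G)$, and observed that every capacity then known was attained at length one, at length two, or never. Whether another behavior occurs was asked in \cite[Section~8]{LS} and answered very recently: every submonoid of $\N$ is the attainment set of a connected graph of integer capacity \cite[Corollary~7.2]{FC}.

This determines which sets occur, but not how to find the set of a given graph. Is there an effective criterion for attainment? If a graph on $n$ vertices attains its capacity, how long can its shortest optimal code be? We show that there is no such criterion and no computable bound, and that knowing the capacity does not help.

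\par\medskip\noindent\emph{An example.}
The bounds of Lov\'asz and Haemers each assign weights to letters so that, when weights are multiplied along words, every code has total weight at most one. Proposition~\ref{prop-blocks} gives graphs $B_2$ and $B_{-1}$, an integer $w$ and a rational $\rho>1$ such that the letters of $B_a$ have Haemers weight $\rho^a/w$ and Lov\'asz weight $\rho^{-a}/w$, while $\alpha(B_2\boxtimes B_{-1}\boxtimes B_{-1})\ge w^3$. Let $G$ be the join of $B_2$ and $B_{-1}$. For a word with $i$ letters in $B_2$ and $j$ letters in $B_{-1}$, the mean of the two weights is
\[
 \tfrac12\bigl(\rho^{2i-j}+\rho^{j-2i}\bigr)\,w^{-(i+j)}\ \ge\ w^{-(i+j)}.
\]
Thus $\alpha(G^k)\le w^k$, and in a code of size $w^k$ every word has $j=2i$. It follows that $\Theta(G)=w$ and $\cL(G)=3\N$. Optimality of the code has imposed a linear equation on each of its words.

\par\medskip\noindent\emph{Main results.}
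A two-counter machine $M$ is started with empty counters, and we require that they be empty again if it halts. Let $T(M)\in\N\cup\{\infty\}$ be its running time.

\smallskip\noindent\emph{(A) Realization} (Theorem~\ref{thm-main}). From $M$ and generators of a submonoid $\Sigma\subseteq\N$ one can compute a connected graph $G$ and an integer $d$ with
\[
 \Theta(G)=d,\qquad \cL(G)=\Sigma\cup\{k\in\N:k\ge T(M)+3\}.
\]
Whether or not $M$ halts, $\alpha(G^k)\ge(1-2^{-\lfloor k/2\rfloor})\,d^k$ for all $k$. In particular, the ratio $\alpha(G^k)/\Theta(G)^k$ can tend to one exponentially fast without reaching it.

\smallskip\noindent\emph{(B) Undecidability of attainment} (Corollary~\ref{cor-undecidable}). No algorithm decides whether a graph attains its capacity, even when the capacity is an integer and is part of the input. The graphs that fail to attain it cannot even be recognized by an algorithm that may run forever on the others. The least attaining length is not bounded by any computable function of the number of vertices.

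\smallskip\noindent\emph{(C) A dichotomy for attainment sets} (Corollary~\ref{cor-dichotomy}). Fix a submonoid $\Sigma$. For graphs given with their integer capacity, the property $\cL(G)=\Sigma$ is decidable if and only if $\N\setminus\Sigma$ is finite. For instance, it is undecidable whether a graph that attains its capacity at length two also attains it at some odd length.

\par\medskip\noindent\emph{Technique.}
Our starting point is the work of Qu and Lee~\cite{QL} on disjunctions of three staircase simplices. They prescribe the set of $k$ for which the multiple $kh$ of a lattice point is a sum of vertices. One valid inequality confines all such sums to a face, and the face is designed so that the sums are the nonnegative integer solutions of a chosen linear system \cite[Section~3.4]{QL}. We use this idea, though none of their theorems, in three steps.

\emph{(i) From a disjunction to equations.} A join of graphs offers the code a choice in every position. As in the example, two reciprocal weightings give one inequality whose equality case is a linear system on each codeword. Distinct primes keep the equations of the system apart.

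\emph{(ii) From equations to an identity.} Solvability of a linear system is decidable, so more is needed. We make each member of the join a disjoint union of two graphs. Weight can be shifted freely between the two parts, and an optimal code must stay tight under every shift. This yields a polynomial identity with positive coefficients, all of whose terms solve the linear system.

\emph{(iii) Programming the identity.} We choose the system so that one derivative of the identity is the conservation law of a finite flow. The flow is forced along the run of a counter machine, so the run must be finite.

\par\medskip\noindent\emph{Related work.}
Our weightings are vertex-weighted forms of the bound of Lov\'asz~\cite{Lo} and of the fractional version~\cite{Bl,BC} of the bound of Haemers~\cite{Ha}. Vrana~\cite{Vr} showed that these two bounds can be interpolated geometrically, with a strict gain, and determined their behavior under joins. Symplectic graphs are a standard family separating them~\cite{Ha,Pe,LMMOR}, and playing two bounds against each other on a graph and its complement is the method of Alon~\cite{Al}. The realization of a submonoid $\Sigma$ alone, which is contained in the case $T(M)=\infty$ of~(A), is due to~\cite{FC}. What is new here is the dependence on a machine, and with it (B) and~(C).

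Verifying a zero test on a side branch that may empty only the other counter is a device of Lincoln, Mitchell, Scedrov and Shankar~\cite{LMSS}. Niskanen, Potapov and Reichert~\cite{NPR} use such challenges to prove undecidability for games of vector addition. Those results do not apply to codes, because the letters of a codeword are not chosen in any order. The condition we obtain in step~(ii) is the normalization of a classical process without causal order in the sense of Baumeler and Wolf~\cite{BW}, and such processes need not come from sequential strategies. We therefore argue from the identity itself. For other undecidable problems on polynomials with nonnegative coefficients, see Narendran~\cite{Na}. Recent uncomputability theorems for quantum channels~\cite{BMZ,QC} concern the value of a capacity, whereas the capacities of our graphs are known exactly.

\par\medskip\noindent\emph{Organization.}
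Section~\ref{sec-prelim} introduces the two weightings and the graphs on which they are reciprocal. Section~\ref{sec-games} attaches a graph to a game of vector addition and extracts the identity from an optimal code. Section~\ref{sec-machines} encodes counter machines and proves~(A). Section~\ref{sec-recognition} derives (B) and~(C).

\section{Preliminaries and basic bounds}\label{sec-prelim}
This section collects the upper bounds that we need and constructs the blocks from which our graphs are assembled. We write $G\boxtimes H$ for the strong product, $G+H$ for the disjoint union, and $G\vee H$ for the \emph{join}, obtained from $G+H$ by adding all edges between $G$ and $H$. The edgeless graph on $N$ vertices is $E_N$, and $J$ denotes an all-ones matrix. We use $\alpha(G\boxtimes H)\ge\alpha(G)\alpha(H)$ without comment.

\subsection{Two kinds of weightings}
Let $u\colon V(G)\to\R_{\ge0}$, and consider families of matrices $(\Pi_v)_{v\in V(G)}$ with $\Pi_v\Pi_{v'}=0$ whenever $v\perp v'$. We call $u$
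\begin{itemize}
\item a \emph{real weighting} if $u(v)=\psi^T\Pi_v\psi$ for such a family of orthogonal projections of some $\R^N$ and a unit vector $\psi$;
\item a \emph{binary weighting} if $u(v)=\rank(\Pi_v)/N$ for such a family of idempotent $N\times N$ matrices over $\F_2$.
\end{itemize}
The following standard rules hold for both kinds.

\begin{lemma}[Rules for weightings]\label{lem-rules}
Fix one of the two kinds, and let $u$ and $u'$ be weightings of $G$ and $G'$.
\begin{enumerate}
\item Every independent set $C$ of $G$ satisfies $\sum_{v\in C}u(v)\le1$.
\item The function $(v,v')\mapsto u(v)u'(v')$ is a weighting of $G\boxtimes G'$.
\item The function equal to $u$ on $G$ and to $u'$ on $G'$ is a weighting of $G\vee G'$.
\item For rational $0<y<1$, the function equal to $yu$ on $G$ and to $(1-y)u'$ on $G'$ is a weighting of $G+G'$.
\item If a list of $N$ cliques covers every vertex exactly $j$ times, then the constant $j/N$ is a weighting. In particular, $1/N$ is a weighting of $E_N$.
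\end{enumerate}
\end{lemma}
\begin{proof}
In~(1), the images of the $\Pi_v$, $v\in C$, form a direct sum, which is orthogonal in the real case. For~(2) take $\Pi_v\otimes\Pi'_{v'}$, and for~(3) take $\Pi_v\otimes I$ and $I\otimes\Pi'_{v'}$. In both cases the unit vector is $\psi\otimes\psi'$.

For~(4) let the two families act on the two summands of a direct sum. In the real case use the unit vector $(\sqrt y\,\psi,\sqrt{1-y}\,\psi')$. In the binary case first tensor the families with identity matrices, so that their sizes are in the ratio $y:(1-y)$.

For~(5) let $\Pi_v$ be the diagonal $0/1$ matrix indicating the cliques that contain $v$, and let $\psi$ have equal entries.
\end{proof}

\subsection{A graph and its complement}
Let $m\ge3$, $r:=2m+1$ and $\nu:=4^m-1$. Let $W\subseteq\F_2^r$ be the space of vectors of even weight. It has dimension $2m$, and the dot product on $W$ is alternating and, because $r$ is odd, nondegenerate. For an integer $p$ with $r\le p\le2^m+1$, define a graph $Y_p$ on the $\nu p$ vertices of $(W\setminus\{0\})\times\{1,\ldots,p\}$ by joining $(a,i)$ to $(b,j)$ when $a\cdot b=1$ and $i\ne j$. Let $X_p$ be the complement of $Y_p$.

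\begin{lemma}[Complementary pair]\label{lem-pair}
We have $\alpha(X_p\boxtimes Y_p)\ge\nu p$, and the following constants are weightings:
\[
\begin{array}{c|cc}
 &X_p&Y_p\\\hline
 \text{binary}&1/r&r/(\nu p)\\
 \text{real}&1/p&1/\nu
\end{array}
\]
\end{lemma}
\begin{proof}
The pairs $(v,v)$ form an independent set of $X_p\boxtimes Y_p$.

\emph{The graph $X_p$.} The $p$ sets of vertices with a fixed second coordinate are cliques, so Lemma~\ref{lem-rules}(5) gives the weighting $1/p$. On the $r$-dimensional space $\F_2\oplus W$ put
\[
 \Pi_{(a,i)}(t,b):=(t+a\cdot b)\,(1,a).
\]
This map is an idempotent of rank one, because $a\cdot a=0$. If $(a,i)\perp(b,j)$ in $X_p$, then $a\cdot b=1$, so $\Pi_{(a,i)}$ kills the image of $\Pi_{(b,j)}$. This gives the binary weighting $1/r$.

\emph{The binary weighting of $Y_p$.} The $r$ vectors of weight $r-1$ lie in $W$ and have pairwise dot product one. With distinct second coordinates they form a clique of size $r$. Isometries of $W$ act transitively on its nonzero vectors, so $Y_p$ is vertex-transitive. The images of the clique under all automorphisms therefore cover the vertices equally often, and Lemma~\ref{lem-rules}(5) gives the weighting $r/(\nu p)$.

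\emph{The real weighting of $Y_p$.} Let $A$ be the real $0/1$ matrix indexed by $W\setminus\{0\}$ with $A_{ab}=1$ exactly when $a\cdot b=1$. Each row has $2^{2m-1}$ ones, and two distinct rows share $2^{2m-2}$ of them. Hence $A^2=4^{m-1}(I+J)$, and $A$ has eigenvalue $2^{2m-1}$ on the all-ones vector and eigenvalues $\pm2^{m-1}$ on its orthogonal complement. The adjacency matrix of $Y_p$ is $A\otimes(J-I)$, where the second factor has eigenvalues $p-1$ and $-1$. As $p-1\le2^m$, every eigenvalue of the product is at least $-2^{2m-1}$. Thus
\[
 K:=I+2^{1-2m}A\otimes(J-I)
\]
is positive semidefinite. The all-ones vector has eigenvalue $p$ for both $K$ and $J/\nu$, so $K-J/\nu$ is also positive semidefinite, and it is the Gram matrix of some vectors $\eta_v$. The vectors $(\nu^{-1/2},\eta_v)$ have Gram matrix $K$. They are therefore unit vectors, orthogonal when $v\perp v'$ in $Y_p$. The projections onto them, with $\psi=(1,0)$, give the weighting $1/\nu$.
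\end{proof}

\subsection{Blocks with reciprocal weightings}
Both rows of the table have product $1/(\nu p)$, so both bounds are tight on $X_p\boxtimes Y_p$, although they disagree on its factors when $p>r$. We use this disagreement to store one integer for each prime $p$.

\begin{proposition}[Blocks]\label{prop-blocks}
From a finite set $\mathcal A\subseteq\Z^D$ one can compute a positive integer $w$, an injective homomorphism $\chi\colon\Z^D\to\Q_{>0}$, and nonempty graphs $B_a$, $a\in\mathcal A$, with the following properties.
\begin{enumerate}
\item The constant $\chi(a)/w$ is a binary weighting of $B_a$, and the constant $\chi(a)^{-1}/w$ is a real weighting of $B_a$.
\item If $a^1,\ldots,a^k\in\mathcal A$ have sum zero, then $\alpha(B_{a^1}\boxtimes\cdots\boxtimes B_{a^k})\ge w^k$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Bertrand's postulate, the number of primes in $(2m+1,2^m+1]$ tends to infinity with $m$. Take the least $m\ge3$ for which this interval contains $D$ primes $p_1,\ldots,p_D$. Put $\rho_i:=p_i/r$ and $\chi(a):=\prod_i\rho_i^{a_i}$. No $p_i$ divides $r$, so $a_i$ is the exponent of $p_i$ in $\chi(a)$, and $\chi$ is injective. Define
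\[
 w_i:=rp_i\nu^2,\qquad Z_i^+:=X_{p_i}^2\boxtimes E_{\nu^2},\qquad Z_i^-:=Y_{p_i}^2\boxtimes E_{r^2}.
\]
By Lemmas~\ref{lem-rules} and~\ref{lem-pair}, $Z_i^+$ has binary weighting $(r\nu)^{-2}=\rho_i/w_i$ and real weighting $(p_i\nu)^{-2}=\rho_i^{-1}/w_i$. For $Z_i^-$ these two values are exchanged. Moreover,
\[
 \alpha(Z_i^+\boxtimes Z_i^-)\ge(\nu p_i)^2\nu^2r^2=w_i^2.
\]
Let $L$ be the largest absolute value of a coordinate in $\mathcal A$, and put $w:=\prod_iw_i^L$. Let $B_a$ be the strong product that contains, for each $i$, the edgeless graph on $w_i^{L-|a_i|}$ vertices and $|a_i|$ copies of $Z_i^+$ or $Z_i^-$, according to the sign of $a_i$. Multiplying weightings gives~(1).

In the product in~(2), the factors $Z_i^+$ and $Z_i^-$ occur equally often. After pairing them, they and the edgeless factors of index $i$ contribute at least $w_i^{kL}$ to the independence number. This proves~(2).
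\end{proof}

\section{From games to graphs}\label{sec-games}
This section develops the transfer on which the paper rests. It turns a finite list of pairs of integer vectors into a graph. Strategies in the associated game give codes, and optimal codes give polynomial identities.

\subsection{Games, strategies, and balanced identities}
A \emph{game} consists of a finite nonempty set $O$ of \emph{options} and two vectors $a(o,0),a(o,1)\in\Z^D$ for each option. A \emph{move} is a pair $(o,b)$ of an option and a \emph{branch} $b\in\{0,1\}$. A sequence or multiset of moves is \emph{balanced} if its vectors sum to zero.

We think of a player who chooses options and an opponent who chooses branches. A \emph{strategy of length $k$} assigns an option $\sigma(b_1\cdots b_{t-1})$ to every binary string of length less than $k$. Each $b\in\{0,1\}^k$ determines a \emph{play}, whose $t$th move is $(\sigma(b_1\cdots b_{t-1}),b_t)$.

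Introduce a variable $y_o$ for each option, and put
\[
 y(o,1):=y_o,\qquad y(o,0):=1-y_o.
\]
For a multiset $\omega$ of moves, let $y^\omega$ be the product of the $y(o,b)$ over its members. A \emph{balanced identity of length $k$} is a polynomial identity
\begin{equation}\label{eq-identity}
 \sum_{\omega\in\cT}c_\omega\,y^\omega=1,
\end{equation}
where $\cT$ is a set of balanced multisets of exactly $k$ moves and all $c_\omega$ are positive reals. We call the members of $\cT$ its \emph{terms}.

\subsection{The transfer theorem}
Apply Proposition~\ref{prop-blocks} to the set of all vectors of a game. The \emph{graph of the game} and its \emph{target} are
\[
 G:=\bigvee_{o\in O}\bigl(B_{a(o,0)}+B_{a(o,1)}\bigr),\qquad d:=2w,
\]
with a separate copy of a block for every move.

\begin{theorem}[Transfer to a graph]\label{thm-transfer}
For every game and every $k\ge1$:
\begin{enumerate}
\item $\alpha(G^k)\le d^k$;
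\item if a strategy of length $k$ has $N$ balanced plays, then $\alpha(G^k)\ge Nw^k$;
\item if $\alpha(G^k)=d^k$, then the game has a balanced identity of length $k$.
\end{enumerate}
\end{theorem}
\par\medskip\noindent\emph{Idea of the proof.} Give the two parts of every disjoint union equal shares. The mean of the two weights of a word is then at least $d^{-k}$, with equality only for balanced words. A code of size $d^k$ thus has total weight one at equal shares, and total weight at most one at all other shares. If the shares are varied independently in each position, the total weight is multilinear, so it must be constant.

\begin{proof}
Each vertex of $G$ lies in the block of one move. For a word $x\in V(G)^k$, let $(o_t(x),b_t(x))$ be the move of its $t$th letter, and let $a(x)$ be the sum of the $k$ vectors of these moves. For rational $y\in(0,1)^O$, Lemma~\ref{lem-rules}(3) and~(4) show that the function with value $y(o,b)\chi(a(o,b))/w$ on the block of $(o,b)$ is a binary weighting of $G$. With $\chi^{-1}$ in place of $\chi$ it is a real weighting. Let $C$ be an independent set of $G^k$. By Lemma~\ref{lem-rules}(1) and~(2), for each choice of sign,
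\begin{equation}\label{eq-two-bounds}
 \sum_{x\in C}\chi(a(x))^{\pm1}\prod_{t=1}^ky^{(t)}\bigl(o_t(x),b_t(x)\bigr)\le w^k.
\end{equation}
This holds for rational $y^{(1)},\ldots,y^{(k)}\in(0,1)^O$, and by continuity for all $y^{(1)},\ldots,y^{(k)}\in[0,1]^O$.

\emph{Part (1).} Set all variables to $\frac12$ and average the two inequalities~\eqref{eq-two-bounds}. This gives
\begin{equation}\label{eq-expose}
 |C|\le\sum_{x\in C}\frac{\chi(a(x))+\chi(a(x))^{-1}}2\le(2w)^k.
\end{equation}

\emph{Part (2).} The strong product of the blocks along a play is an induced subgraph of $G^k$. For each balanced play choose in it an independent set of size $w^k$, by Proposition~\ref{prop-blocks}(2). At the first position where the branches of two plays differ, their options agree. In that position, words from the two plays have letters in different parts of one disjoint union, and these letters are distinct and nonadjacent. So the chosen sets are disjoint and their union is independent.

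\emph{Part (3).} Suppose $|C|=d^k$. Equality in~\eqref{eq-expose} forces $\chi(a(x))=1$, hence $a(x)=0$, for every $x\in C$. Consider
\[
 \Phi:=w^{-k}\sum_{x\in C}\prod_{t=1}^ky^{(t)}\bigl(o_t(x),b_t(x)\bigr),
\]
a polynomial of degree at most one in each of the $k|O|$ variables $y^{(t)}_o$. By~\eqref{eq-two-bounds} it is at most one on the unit cube, and it equals one at the center. Its value at the center is the mean of its values at the corners. Hence it equals one at every corner, and multilinearity gives $\Phi\equiv1$. Setting $y^{(1)}=\cdots=y^{(k)}=y$ and collecting words with the same multiset of moves gives~\eqref{eq-identity}.
\end{proof}

\section{Counter machines and attainment sets}\label{sec-machines}
This section proves result~(A). Subsection~\ref{sec-construction} defines a game from a machine and a submonoid. Subsection~\ref{sec-strategy} gives the strategies, and Subsections~\ref{sec-loops} and~\ref{sec-flow} show that balanced identities exist only at the intended lengths.

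\subsection{Overview}
The player enters the transitions of the run one at a time. At each of them the opponent may let the run advance or may call a check. A check sends the play into a \emph{mode}, in which certain counters can be emptied and any remaining time can be used up. After a zero test, the mode does not allow the tested counter to be emptied, so a false test leaves the play unbalanced.

An identity is more permissive than a strategy in two ways. A term might use the moves of a mode that it never entered. We exclude this by giving each mode two states, between which the opponent chooses. A term might also contain several runs that share their counters. For this reason the opponent may decline to launch the run, and the coefficient of the first power of the launch variable isolates the terms with a single run.

\subsection{The construction}\label{sec-construction}
A \emph{two-counter machine} $M$ has a finite set $Q$ of states, an initial state $q_{\rm in}$ and a final state $q_{\rm fin}$. A transition $\tau$ has a source $\src\tau$, a target $\tgt\tau$ and an effect $\delta(\tau)\in\Z^2$ on the counters. No transition leaves $q_{\rm fin}$. Every other state is the source either of one transition, which increments a counter, or of two transitions concerning the same counter. These two are a decrement, enabled when that counter is positive, and a \emph{zero test}, which has effect zero and is enabled when that counter is zero.

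The \emph{run} starts in $q_{\rm in}$ with both counters zero, and $T(M)\in\N\cup\{\infty\}$ is its number of transitions. By Minsky's theorem \cite[Chapter~14]{Mi}, no algorithm decides from $M$ whether $T(M)<\infty$. We consider only machines whose counters are zero if the run reaches $q_{\rm fin}$. Appending two emptying loops to an arbitrary machine shows that halting remains undecidable for these.

The \emph{modes} are the four subsets $S\subseteq\{1,2\}$. Put $S(\tau):=\{1,2\}\setminus\{j\}$ if $\tau$ is a zero test of counter $j$, and $S(\tau):=\{1,2\}$ otherwise. Then $S(\tau)\ne\varnothing$, and in state $\src\tau$ with counters $x\in\N^2$,
\begin{equation}\label{eq-enabled}
 \tau\text{ is enabled}\iff x+\delta(\tau)\text{ is nonnegative and supported in }S(\tau).
\end{equation}

Let $\Sigma$ be the submonoid generated by positive integers $\gamma_1,\ldots,\gamma_g$, where $g=0$ gives $\Sigma=\{0\}$. Take $\Z^D$ with basis
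\[
 \vf_1,\ \vf_2,\qquad \ve_q\ (q\in Q),\qquad \ve_{S,i}\ (S\subseteq\{1,2\},\ i\in\{0,1\}),\qquad \vh_1,\ldots,\vh_g,
\]
and identify counter vectors with combinations of $\vf_1$ and $\vf_2$. The game $\Gamma(M,\Sigma)$ has the following options.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
 \text{option}&\text{branch }1&\text{branch }0\\\hline
 \mathrm{start}&\ve_{q_{\rm in}}&\ve_{\varnothing,0}\\
 \mathrm{step}(\tau)&\delta(\tau)-\ve_{\src\tau}+\ve_{\tgt\tau}&\delta(\tau)-\ve_{\src\tau}+\ve_{S(\tau),0}\\
 \mathrm{halt}&-\ve_{q_{\rm fin}}+\ve_{\varnothing,0}&\text{the same}\\
 \mathrm{wait}(S,i,f)&-f-\ve_{S,i}+\ve_{S,1}&-f-\ve_{S,i}+\ve_{S,0}\\
 \mathrm{exit}(S,i)&-\ve_{S,i}&\text{the same}\\
 \mathrm{up}(l)&(\gamma_l-1)\vh_l&\text{the same}\\
 \mathrm{down}(l)&-\vh_l&\text{the same}
\end{array}
\]
Here $\tau$ ranges over the transitions, $S$ over the modes, $i$ over $\{0,1\}$, $f$ over $\{0\}\cup\{\vf_j:j\in S\}$, and $l$ over $\{1,\ldots,g\}$.

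Branches $1$ and $0$ of $\mathrm{start}$ are called a \emph{launch} and a \emph{skip}. Branches $1$ and $0$ of $\mathrm{step}(\tau)$ are an \emph{advance} and a \emph{check} of $\tau$. A check of $\tau$ \emph{enters} the mode $S(\tau)$, and skips and halts enter the mode $\varnothing$. In a balanced multiset, summing the coordinates $\ve_q$ over $q\in Q$ gives
\begin{equation}\label{eq-launch}
 \#\text{launches}=\#\text{checks}+\#\text{halts},
\end{equation}
and summing the coordinates $\ve_{S,0}$ and $\ve_{S,1}$ gives
\begin{equation}\label{eq-exit}
 \#\text{moves entering }S=\#\text{exits of mode }S.
\end{equation}
For the rest of this section, $T:=T(M)$ and the game is $\Gamma(M,\Sigma)$.

\subsection{Strategies}\label{sec-strategy}
\begin{lemma}[Following the run]\label{lem-strategy}
For every $k\ge1$, some strategy of length $k$ has at least $(1-2^{-\lfloor k/2\rfloor})2^k$ balanced plays. If $k\in\Sigma$ or $k\ge T+3$, some strategy of length $k$ has all $2^k$ plays balanced.
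\end{lemma}
\begin{proof}
One move $\mathrm{up}(l)$ and $\gamma_l-1$ moves $\mathrm{down}(l)$ are balanced, whatever the branches. Concatenating such groups settles the case $k\in\Sigma$.

For the other assertions use the following strategy. Begin with $\mathrm{start}$. Until a move enters a mode, choose $\mathrm{step}(\tau)$ for the next transition $\tau$ of the run, or $\mathrm{halt}$ if the run is over. Suppose the first move entering a mode is move number $\ell$, and the mode is $S$. The vectors so far sum to $x+\ve_{S,0}$, where $x$ is nonnegative and supported in $S$. For a check this is~\eqref{eq-enabled}, and for a skip or a halt $x=0$. From now on the sum has the form $x'+\ve_{S,i}$, with $i$ determined by the earlier branches. Choose $\mathrm{wait}(S,i,\vf_j)$ while some $x'_j$ is positive, then $\mathrm{wait}(S,i,0)$, and as move $k$ choose $\mathrm{exit}(S,i)$. With $|x|:=x_1+x_2$, the play is balanced provided that
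\begin{equation}\label{eq-time}
 \ell+|x|+1\le k.
\end{equation}

We always have $|x|\le\ell-1$, so~\eqref{eq-time} holds if $\ell\le\lfloor k/2\rfloor$. This is the case whenever one of the first $\lfloor k/2\rfloor$ branches is $0$, which proves the first assertion.

Now let $T$ be finite. A skip has $\ell=1$ and a halt has $\ell=T+2$. A check of the $t$th transition has $\ell=t+1$ and $|x|\le T-t$, because the remaining $T-t$ transitions empty the counters. Thus~\eqref{eq-time} holds for every play when $k\ge T+3$.
\end{proof}

\subsection{Modes that are not entered}\label{sec-loops}
Fix a balanced identity~\eqref{eq-identity}. A \emph{restriction} sets some variables of $\mathrm{start}$ and $\mathrm{step}$ options to $0$ or $1$. A term \emph{survives} it if none of its moves $(o,b)$ has $y(o,b)$ set to zero. The surviving terms still sum to one.

\begin{lemma}[No free loops]\label{lem-loops}
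If no term surviving a restriction enters the mode $S$, then no surviving term contains a wait or an exit of mode $S$.
\end{lemma}
\begin{proof}
There are no such exits, by~\eqref{eq-exit}. For $\pi_0,\pi_1\in[0,1]$, choose the variable of each option $o=\mathrm{wait}(S,i,f)$ so that $y(o,i)=\pi_i$. Set all other unrestricted variables to $\frac12$. In a surviving term, only waits of mode $S$ affect the coordinate $\ve_{S,0}$, so the numbers of such waits leading from $0$ to $1$ and from $1$ to $0$ are equal. The term therefore has the value
\[
 c\,\pi_0^{j_0}\pi_1^{j_1}\bigl((1-\pi_0)(1-\pi_1)\bigr)^{j},
\]
where $c>0$ and $j_0+j_1+2j$ is its number of waits of mode $S$.

Let $R(\pi_0,\pi_1)$ be the sum of these values over the surviving terms with at least one such wait. The other terms do not depend on $\pi_0,\pi_1$, so $R$ is a nonnegative constant. Now $R(1,0)$ is the sum of the coefficients $c$ in $R$ with $j=j_1=0$, and $R(0,1)$ is the sum of those with $j=j_0=0$. These two sets of terms are disjoint, and $R(1,1)$ is the sum over all terms of $R$ with $j=0$. Hence
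\[
 R(1,0)+R(0,1)\le R(1,1),
\]
and the constant is zero. Every term of $R$ is positive at $(\frac12,\frac12)$, so $R$ has no terms.
\end{proof}

\subsection{From an identity to a halting run}\label{sec-flow}
\begin{proposition}[Identities force halting]\label{prop-sound}
If $\Gamma(M,\Sigma)$ has a balanced identity of length $k\notin\Sigma$, then $T$ is finite and $k\ge T+3$.
\end{proposition}
\begin{proof}
Write $s$ for the variable of $\mathrm{start}$ and $z_\tau$ for that of $\mathrm{step}(\tau)$. Let $\cT_j$ be the set of terms with exactly $j$ launches. For a term $\omega$, let $n(\omega)$ be the vector that counts its advances of each transition. When all variables other than $s$ and the $z_\tau$ are set to $\frac12$, the identity becomes
\begin{equation}\label{eq-special}
 \sum_{\omega\in\cT}c'_\omega\,s^{\#\text{launches}}(1-s)^{\#\text{skips}}\,z^{n(\omega)}\prod_\tau(1-z_\tau)^{\#\text{checks of }\tau}=1,
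\end{equation}
where $c'_\omega>0$ and the counts refer to $\omega$.

\emph{Step 1: a term with a wait of mode $S\ne\varnothing$ contains a check entering $S$.} Set $z_\tau=1$ for all $\tau$ with $S(\tau)=S$. The terms surviving this restriction are exactly those that do not enter $S$. By Lemma~\ref{lem-loops}, none of them has a wait of mode $S$.

\emph{Step 2: the terms without a launch.} The terms surviving the restriction $s=0$ form $\cT_0$, which is nonempty because they sum to one. By~\eqref{eq-launch} they contain no check and no halt. So~\eqref{eq-special} at $s=0$ reads $\sum_{\omega\in\cT_0}c'_\omega z^{n(\omega)}=1$. The coefficients are positive, so these terms contain no advance either.

We claim that some term of $\cT_0$ contains a skip. Otherwise no term of $\cT_0$ enters any mode, and by Lemma~\ref{lem-loops} all their moves are of type $\mathrm{up}$ or $\mathrm{down}$. A balanced multiset of this kind with $j_l$ moves $\mathrm{up}(l)$ has $(\gamma_l-1)j_l$ moves $\mathrm{down}(l)$. Then $k=\sum_l\gamma_lj_l\in\Sigma$, contrary to the hypothesis. Consequently
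\[
 \kappa:=\sum_{\omega\in\cT_0}c'_\omega\cdot\#\text{skips}(\omega)>0.
\]

\emph{Step 3: the flow.} By~\eqref{eq-launch}, a term of $\cT_1$ contains exactly one move that is a check or a halt. Let $\mu(n,\tau)$ be the sum of the $c'_\omega$ over the $\omega\in\cT_1$ with $n(\omega)=n$ in which this move is a check of $\tau$. Define $\mu(n,\mathrm{halt})$ in the same way. These numbers are nonnegative, and they vanish if $n$ has a negative entry. The coefficient of $s^1$ in~\eqref{eq-special} is zero, and $\cT_0$ contributes $-\kappa$ to it. Hence
\[
 \sum_nz^n\Bigl(\mu(n,\mathrm{halt})+\sum_\tau(1-z_\tau)\,\mu(n,\tau)\Bigr)=\kappa.
\]
Let $\mathbf 1_\tau$ be the unit vector of $\tau$. Comparing coefficients of $z^n$ gives
\begin{equation}\label{eq-flow}
 \mu(n,\mathrm{halt})+\sum_\tau\mu(n,\tau)=
 \begin{cases}\kappa,&n=0,\\[2pt] \sum_\tau\mu(n-\mathbf 1_\tau,\tau),&n\ne0.\end{cases}
\end{equation}
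The left side is positive exactly when some $\omega\in\cT_1$ has $n(\omega)=n$.

\emph{Step 4: the flow follows the run.} For integers $0\le t\le T$, let $q^{(t)}$ and $x^{(t)}$ be the state and the counters after $t$ transitions of the run, and let $n^{(t)}$ count these transitions. We show by induction that some $\omega\in\cT_1$ has $n(\omega)=n^{(t)}$. For $t=0$ this follows from~\eqref{eq-flow} and $\kappa>0$.

Let $\omega$ be such a term for some $t<T$. Its launch and its advances have total vector $\ve_{q^{(t)}}+x^{(t)}$, by telescoping. The only other move of $\omega$ that affects the coordinates $\ve_q$ is its check or halt. As $\omega$ is balanced and $q^{(t)}\ne q_{\rm fin}$, this move is a check of a transition $\tau$ with $\src\tau=q^{(t)}$. Balance in the coordinates $\vf_1,\vf_2$ says that $x^{(t)}+\delta(\tau)$ is the sum of the vectors $f$ over the waits of $\omega$. By Step~1 these waits have mode $S(\tau)$ or $\varnothing$, so their sum is nonnegative and supported in $S(\tau)$. By~\eqref{eq-enabled}, $\tau$ is enabled, and it is therefore the next transition of the run. Thus $n^{(t+1)}=n^{(t)}+\mathbf 1_\tau$ and $\mu(n^{(t)},\tau)>0$, so the right side of~\eqref{eq-flow} is positive at $n^{(t+1)}$. This completes the induction.

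A term has only $k$ moves, so $T$ is finite. The term obtained for $t=T$ contains a launch, $T$ advances, a check or a halt, and by~\eqref{eq-exit} an exit. Hence $k\ge T+3$.
\end{proof}

\subsection{The realization theorem}
\begin{theorem}[Attainment sets from machines]\label{thm-main}
From a two-counter machine $M$ and a finite list of generators of a submonoid $\Sigma\subseteq\N$, one can compute a connected graph $G$ and a positive integer $d$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(1-2^{-\lfloor k/2\rfloor})\,d^k\le\alpha(G^k)\le d^k$ for all $k\ge1$;
\item $\Theta(G)=d$;
\item $\cL(G)=\Sigma\cup\{k\in\N:k\ge T(M)+3\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $G$ and $d$ be the graph and the target of $\Gamma(M,\Sigma)$. They are computed from the transition table and the generators, without running $M$. The graph is connected, being a join of at least two nonempty graphs. Theorem~\ref{thm-transfer}(1) and~(2) with Lemma~\ref{lem-strategy} give~(i), which implies~(ii). The same results give $\alpha(G^k)=d^k$ for positive $k$ with $k\in\Sigma$ or $k\ge T(M)+3$. Conversely, suppose $\alpha(G^k)=d^k$ and $k\notin\Sigma$. By Theorem~\ref{thm-transfer}(3) there is a balanced identity of length $k$, and Proposition~\ref{prop-sound} gives $k\ge T(M)+3$.
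\end{proof}

\section{Recognizing attainment}\label{sec-recognition}
This section proves results (B) and~(C). An \emph{instance} is a pair $(G,d)$ of a connected graph and an integer, with the promise that $\Theta(G)=d$. On an instance, each single statement $k\in\cL(G)$ can be decided by computing $\alpha(G^k)$.

\begin{corollary}[Undecidability of attainment]\label{cor-undecidable}
\leavevmode
\begin{enumerate}
\item No algorithm decides, for every instance $(G,d)$, whether $G$ attains its capacity. No algorithm even halts on exactly those instances for which $G$ does not attain it.
\item There is no computable function $\varphi$ such that every connected graph on $n$ vertices that attains its capacity does so at a positive length at most $\varphi(n)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm-main} with $\Sigma=\{0\}$. The resulting graph $G$ attains its capacity exactly when $M$ halts, and then its least attaining length is $T(M)+3$. An algorithm that halts exactly on the nonattaining instances, run in parallel with $M$, would decide whether $M$ halts. This proves both assertions of~(1). A function $\varphi$ as in~(2) would decide the same question, by running $M$ for $\varphi(|V(G)|)$ steps.
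\end{proof}

\begin{corollary}[Recognizing a fixed attainment set]\label{cor-dichotomy}
Let $\Sigma$ be a submonoid of $\N$. An algorithm deciding $\cL(G)=\Sigma$ on all instances exists if and only if $\N\setminus\Sigma$ is finite.
\end{corollary}
\begin{proof}
Every submonoid of $\N$ has a finite generating set; fix one for $\Sigma$. Because $\cL(G)$ is a monoid, it equals $\Sigma$ exactly when it contains these generators and no element of $\N\setminus\Sigma$. If $\N\setminus\Sigma$ is finite, this is a finite list of decidable conditions. If it is infinite, then $\Sigma$ contains no set of the form $\{k:k\ge k_0\}$. The graph of Theorem~\ref{thm-main} then has $\cL(G)=\Sigma$ exactly when $M$ does not halt.
\end{proof}
For $\Sigma=2\N$ the graphs in this proof attain their capacity at every even length, and they attain it at an odd length exactly when $M$ halts. In particular, a generating set of $\cL(G)$ cannot be computed from an instance, although $\cL(G)$ is finitely generated and membership in it is decidable.

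\begin{remark}[Scope]
These results concern exact attainment. They do not address the question of Alon and Lubetzky \cite[Section~4]{AL} on deciding whether the capacity exceeds a given value, because our capacities are known. Nor do they decide the conjectures made there on approximating the capacity by the first few powers: by Theorem~\ref{thm-main}(i), short codes in our graphs are already close to optimal. The graphs are very large, and we have not tried to reduce their size.
\end{remark}

\end{document}
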